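\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\IK}{\mathsf{IK}}
\newcommand{\IKfour}{\mathsf{IK4}}
\newcommand{\ISfour}{\mathsf{IS4}}
\newcommand{\IMP}{\mathbin{\supset}}
\newcommand{\BOX}{\mathord{\Box}}
\newcommand{\DIA}{\mathord{\Diamond}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\Z}{\mathrel{Z}}
\newcommand{\M}{\mathfrak{M}}
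\newcommand{\N}{\mathfrak{N}}
\newcommand{\fc}{\mathsf{fc}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\down}{\mathord{\downarrow}}

\title{A short proof of the finite model property for\\
  intuitionistic modal logic IK4 (and IS4)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper gives a short semantic proof that the intuitionistic modal logics
$\IKfour$ and $\ISfour$ have the \emph{finite model property}. Both are
therefore decidable, by a procedure that returns a proof for each theorem and a
finite countermodel for each non-theorem.

We start from an arbitrary countermodel and forget its intuitionistic order.
What remains is a classical transitive Kripke model. One filtration and one
unravelling replace it by a finite one into which exactly the same finite trees
can be mapped. An intuitionistic order is then recovered as the greatest
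simulation on this finite structure. The results used without proof are the
basic facts on Kripke semantics recalled in Section~\ref{sec:logics}, Ramsey's
theorem for pairs, and K\H{o}nig's lemma.

The problem goes back to Simpson's thesis~\cite{Simpson}. The theorem we reprove
is that of Girlando, Kuznets, Marin and Stra{\ss}burger~\cite{GKMS}, who repair
an earlier algorithm~\cite{GKMMS}. They search for proofs with the help of
unsound loop rules, show that the search stops, and then eliminate those rules.
Piazza~\cite{Piazza} decides $\IKfour$ by computing a finite basis for the
provable nested sequents, without producing finite models. The closest work is
that of Fern\'andez-Duque~\cite{FD}, who obtains the finite model property of
$\IKfour$ model-theoretically, by an iterated Fine selection on tree-like
structures whose termination is shown by transfinite induction. All three rely
on Kruskal's tree theorem, as does earlier work on products with expanding
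domains~\cite{GKWZ}. So do we, but only once, and in a weak form that is proved
below. Our argument has no sequent calculus and no process of adding worlds that
must be shown to stop. Its tools are standard and are credited where they
appear. What is new, to our knowledge, is the idea of filtering through
forbidden trees and rebuilding the order afterwards.

\bigskip

\textbf{Organisation.}
Section~\ref{sec:prelims} recalls the logics and fixes our vocabulary.
Section~\ref{sec:finite} builds the finite structure, and
Section~\ref{sec:order} equips it with an intuitionistic order. In
Section~\ref{sec:countermodel} we check that the result is a countermodel, which
settles $\IKfour$. Section~\ref{sec:IS4} observes that the construction
preserves reflexivity, which settles $\ISfour$.

\bigskip

\textbf{Usage of AI.} The argument and the text were produced by an AI system.
They have not been checked in a proof assistant.

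\section{Preliminaries}
\label{sec:prelims}

\subsection{What are $\IKfour$ and $\ISfour$?}
\label{sec:logics}

Formulas are built from atoms $a,b,\ldots$ and $\bot$ with $\wedge$, $\vee$,
$\IMP$, $\BOX$ and $\DIA$, and $\neg A$ abbreviates $A\IMP\bot$. The logic $\IK$
has the rules of modus ponens and necessitation, the axiom schemes of
intuitionistic propositional logic, and the schemes
\[
\begin{array}{c}
\BOX(A\IMP B)\IMP(\BOX A\IMP\BOX B),\qquad
\BOX(A\IMP B)\IMP(\DIA A\IMP\DIA B),\\[.5ex]
\DIA(A\vee B)\IMP(\DIA A\vee\DIA B),\qquad
(\DIA A\IMP\BOX B)\IMP\BOX(A\IMP B),\qquad
\neg\DIA\bot .
\end{array}
\]
Adding $\DIA\DIA A\IMP\DIA A$ and $\BOX A\IMP\BOX\BOX A$ gives $\IKfour$. Adding
also $A\IMP\DIA A$ and $\BOX A\IMP A$ gives~$\ISfour$.

\begin{definition}[Birelational model]
A \defn{birelational model} $\M=\langle W,R,\le,V\rangle$ consists of a nonempty
set $W$, a binary relation $R$ and a preorder $\le$ on $W$, and a set $V(w)$ of
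atoms for each $w\in W$, such that $w\le w'$ implies $V(w)\subseteq V(w')$, and
\begin{itemize}[leftmargin=3.5em,noitemsep]
\item[($\fc$)] if $w\le w'$ and $w\R v$, then there is $v'$ with $w'\R v'$ and
  $v\le v'$;
\item[($\bc$)] if $v\le v'$ and $w\R v$, then there is $w'$ with $w'\R v'$ and
  $w\le w'$.
\end{itemize}
An atom $a$ is forced at $w$ iff $a\in V(w)$, the formula $\bot$ is never
forced, $\wedge$ and $\vee$ are evaluated pointwise, and
\[
\begin{array}{lcl}
\M,w\Vdash A\IMP B&\text{iff}&
  \text{every $w'\ge w$ that forces $A$ forces $B$;}\\
\M,w\Vdash\BOX A&\text{iff}&
  \text{$v$ forces $A$ whenever $w\le w'\R v$;}\\
\M,w\Vdash\DIA A&\text{iff}&
  \text{some $v$ with $w\R v$ forces $A$.}
\end{array}
\]
We call $\M$ a \defn{countermodel} for $F$ iff some world does not force $F$.
\end{definition}

Forcing is \defn{monotone}: a formula forced at $w$ is forced at every
$w'\ge w$. This is the usual induction on formulas, with ($\fc$) in the case
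of~$\DIA$.

\begin{theorem}[Completeness~\cite{FS,PS,Simpson}]
\label{thm:completeness}
The theorems of\/ $\IKfour$ are the formulas that have no countermodel with
transitive~$R$. The theorems of\/ $\ISfour$ are the formulas that have no
countermodel with reflexive and transitive~$R$.
\end{theorem}

\subsection{Why is filtration not enough?}

If we identify worlds of a birelational model and close $R$ under transitivity,
we create new $R$-edges. The conditions ($\fc$) and ($\bc$) may then ask for new
worlds. The implications and boxes that fail at these worlds ask for more
worlds, and so on.

We avoid this by not carrying $\le$ through the filtration at all. The two
conditions let us move any finite tree of worlds upwards along $\le$, and what
we get is again a finite tree of worlds. It turns out that all we need to know
about $\le$ is recorded in the collection of finite trees that occur in the
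model. So we preserve this collection.

\subsection{Structures, forests}

Fix a formula $F$, and let $\Sigma$ be the set of its subformulas. A \defn{type}
is a subset of $\Sigma$. There are finitely many types.

\begin{definition}[Structure, homomorphism]
A \defn{structure} is a set $X$ with a transitive relation $R$ and a type
$\tau(x)$ for each point $x\in X$. Subsets of $X$ inherit $R$ and $\tau$. If
$x\R y$, then $x$ is a \defn{predecessor} of $y$, and $y$ is a \defn{successor}
of $x$. We call $X$ \defn{$\DIA$-complete} iff every point $x$ with
$\DIA A\in\tau(x)$ has a successor $y$ with $A\in\tau(y)$.

A function $f\colon X\to Y$ between structures is an \defn{$R$-map} iff $x\R y$
implies $f(x)\R f(y)$. It is a \defn{homomorphism} iff moreover
$\tau(f(x))=\tau(x)$ for all $x$. It need not be injective. We write $X\to Y$ iff
there is a homomorphism from $X$ to $Y$.
\end{definition}

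\begin{definition}[Forest, tree]
A \defn{chain} is a set of points in which any two distinct points are related
by $R$ in at least one direction. A structure is \defn{tree-like} iff the
predecessors of each point form a chain. A \defn{forest} is a tree-like
structure, possibly empty or infinite, in which $R$ is irreflexive. A
\defn{root} is a point without predecessors, and a \defn{tree} is a finite
forest with exactly one root.
\end{definition}

In a finite forest, every point other than a root has a last predecessor, its
\defn{parent}, and $R$ is the transitive closure of the relation from parents to
children. Hence a function that respects this relation is an $R$-map. The
\defn{subtree} at a point consists of that point and its successors. A finite
forest is the disjoint union of the subtrees at its roots, and it has a
homomorphism to $X$ iff each of them has one.

\begin{definition}[Same forests]
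We write $X\approx Y$ iff, for every finite forest $T$, we have $T\to X$ exactly
when $T\to Y$.
\end{definition}

\begin{notation}
We now fix a birelational model $\M=\langle W,R,\le,V\rangle$ with
transitive~$R$. Let $M$ be the structure on $W$ with the relation $R$ and the
types $\tau(w)=\{A\in\Sigma\mid\M,w\Vdash A\}$. Then $M$ is $\DIA$-complete, and
$w\le w'$ implies $\tau(w)\subseteq\tau(w')$.
\end{notation}

\section{A Finite Structure with the Same Forests}
\label{sec:finite}

In this section we construct a finite, tree-like, $\DIA$-complete structure
$N\approx M$. The order $\le$ plays no role.

\subsection{Forbidden Trees}

The following lemma is a weak form of Kruskal's theorem~\cite{Kruskal}, and its
proof is Nash-Williams's minimal bad sequence argument~\cite{NW}.

\begin{lemma}
\label{lem:wqo}
For every infinite sequence $T_0,T_1,\ldots$ of finite forests there are $i<j$
with $T_i\to T_j$.
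\end{lemma}

\begin{proof}
Call an infinite sequence \emph{bad} if it has no such pair, and suppose that
one exists. Choose $T_0,T_1,\ldots$ in turn, each $T_i$ as small as possible
such that $T_0,\ldots,T_i$ begins a bad sequence. The resulting sequence is bad,
so no $T_i$ is empty. Split $T_i$ into a root $r_i$, the forest $P_i$ of
successors of $r_i$, and the forest $P_i'$ formed by the other trees of~$T_i$.
If
\[
\tau(r_i)=\tau(r_j),\qquad P_i\to P_j,\qquad P_i'\to P_j',
\]
then $T_i\to T_j$. So one of these three conditions fails for each pair $i<j$.
By Ramsey's theorem, there are indices $i_0<i_1<\cdots$ such that the same
condition fails for all pairs among them. It is not the first, as there are
finitely many types. If it is the second, then
$T_0,\ldots,T_{i_0-1},P_{i_0},P_{i_1},\ldots$ is bad, because $T_m\to P_{i_n}$
would give $T_m\to T_{i_n}$. This contradicts the choice of $T_{i_0}$, since
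$P_{i_0}$ is smaller. The third condition is excluded in the same way.
\end{proof}

\begin{corollary}[Forbidden trees]
\label{cor:forbidden}
There is a finite set $\mathcal B$ of trees such that $S\not\to M$ for all
$S\in\mathcal B$, and for every finite forest $T$ with $T\not\to M$ there is
$S\in\mathcal B$ with $S\to T$.
\end{corollary}

\begin{proof}
For as long as possible, choose trees $S_0,S_1,\ldots$ such that $S_j\not\to M$
and $S_i\not\to S_j$ for all $i<j$. By Lemma~\ref{lem:wqo} we get stuck after
finitely many choices. Let $\mathcal B$ be the set of chosen trees. If
$T\not\to M$, then $T'\not\to M$ for some tree $T'$ of $T$. As $T'$ cannot be
chosen next, we have $S\to T'\to T$ for some $S\in\mathcal B$.
\end{proof}

\subsection{Filtration}

A tree can be read as a classical modal formula built from types, $\wedge$ and
$\DIA$. The next construction is Lemmon's transitive filtration
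(see~\cite[Section~2.3]{BRV}) through the forbidden trees. It is an analogue of
the fact that a language closed under subwords is regular~\cite{Haines}.

\begin{construction}[Filtration]
\label{con:filtration}
Let $\mathcal S$ be the finite set of all subtrees of members of $\mathcal B$,
including those members themselves. For $w\in M$, let $\rho(w)$ be the set of
all $S\in\mathcal S$ that have a homomorphism to $M$ sending the root to $w$,
and put
\[
\theta(w)=\bigcup_{w\R v}\rho(v),
\qquad
[w]=\langle\tau(w),\rho(w),\theta(w)\rangle .
\]
Let $Q$ be the finite set $\{[w]\mid w\in M\}$, with $\tau([w])=\tau(w)$ and
\[
[w]\R[v]\quad\text{iff}\quad\rho(v)\cup\theta(v)\subseteq\theta(w).
\]
This relation is transitive, so $Q$ is a structure.
\end{construction}

\begin{lemma}
\label{lem:filtration}
The function $w\mapsto[w]$ is a homomorphism from $M$ onto $Q$. Furthermore, $Q$
is $\DIA$-complete and $Q\approx M$.
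\end{lemma}

\begin{proof}
If $w\R v$, then $\rho(v)\subseteq\theta(w)$ by definition, and
$\theta(v)\subseteq\theta(w)$ by transitivity. So $w\mapsto[w]$ is a
homomorphism. As it is onto, $Q$ inherits $\DIA$-completeness from $M$. Also,
$T\to M$ implies $T\to Q$.

For the converse, we show by induction on the size of $S\in\mathcal S$ that if a
homomorphism $f\colon S\to Q$ sends the root $r$ to $[w]$, then $S\in\rho(w)$.
Let $c$ be a child of $r$, let $S_c$ be the subtree at $c$, and let $f(c)=[v]$.
By the induction hypothesis and $[w]\R[v]$, we have
$S_c\in\rho(v)\subseteq\theta(w)$. So there is a homomorphism $S_c\to M$ sending
$c$ to a successor of $w$. Since $\tau(r)=\tau(w)$, these homomorphisms, one for
each child, combine with $r\mapsto w$ into a homomorphism $S\to M$, as required.

In particular, $S\to Q$ implies $S\to M$ for $S\in\mathcal S$. Thus no member of
$\mathcal B$ has a homomorphism to $Q$. If now $T$ is a finite forest with
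$T\not\to M$, then $S\to T$ for some $S\in\mathcal B$, and so $T\not\to Q$.
\end{proof}

\subsection{Unravelling}

We make $Q$ tree-like by letting each point remember one way of reaching it.
This is a version of the familiar unravelling of a finite transitive frame into
trees of clusters.

\begin{construction}[Unravelling]
\label{con:unravelling}
For $x\in Q$, let $\down x$ consist of $x$ and its predecessors. Let $N$ be the
finite set of pairs $\langle C,x\rangle$ where $x\in Q$ and $C$ is a maximal
chain in $\down x$. Note that $x\in C$ by maximality. We make $N$ a structure by
putting $\tau(\langle C,x\rangle)=\tau(x)$ and
\[
\langle C,x\rangle\R\langle D,y\rangle
\quad\text{iff}\quad
x\R y\text{ and }C\subseteq D .
\]
\end{construction}

\begin{lemma}
\label{lem:N}
The structure $N$ is tree-like and $\DIA$-complete, and $N\approx M$.
\end{lemma}

\begin{proof}
Let $\langle C,x\rangle$ and $\langle C',x'\rangle$ be distinct predecessors of
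$\langle D,y\rangle$. By maximality, $C=D\cap\down x$ and $C'=D\cap\down x'$, so
$x\neq x'$. Both $x$ and $x'$ lie in the chain $D$, so we may assume $x\R x'$.
Then $C\subseteq C'$, and hence $\langle C,x\rangle\R\langle C',x'\rangle$. Thus
$N$ is tree-like.

The projection $\langle C,x\rangle\mapsto x$ is a homomorphism from $N$ onto
$Q$. Moreover,
\begin{equation}
\label{eq:back}
\text{if $\langle C,x\rangle\in N$ and $x\R y$, then
$\langle C,x\rangle\R\langle D,y\rangle$ for some $\langle D,y\rangle\in N$,}
\end{equation}
because $C$ extends to a maximal chain $D$ in $\down y$. Hence $N$ inherits
$\DIA$-completeness from $Q$. A homomorphism from a finite forest to $Q$ lifts
to $N$: choose any preimages for the roots, and pass from parents to children
by~\eqref{eq:back}. Conversely, a homomorphism to $N$ composes with the
projection. So $N\approx Q\approx M$ by Lemma~\ref{lem:filtration}.
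\end{proof}

From here on, we need nothing about $N$ beyond its finiteness and
Lemma~\ref{lem:N}, until reflexivity is considered in Section~\ref{sec:IS4}.

\section{Recovering the Intuitionistic Order}
\label{sec:order}

\subsection{Simulations}

We take the largest order on $N$ that is compatible with the definition of a
model. Relations of the following kind also appear as layer simulations
in~\cite{GKMS} and as expansive relations in~\cite{FD}.

\begin{definition}[Simulation]
A relation $Z\subseteq N\times N$ is a \defn{simulation} iff, whenever
$x\Z x'$, we have $\tau(x)\subseteq\tau(x')$ and
\begin{itemize}[leftmargin=3.5em,noitemsep]
\item[($\mathsf{S1}$)] for every successor $y$ of $x$ there is a successor $y'$
  of $x'$ with $y\Z y'$;
\item[($\mathsf{S2}$)] for every predecessor $y$ of $x$ there is a predecessor
  $y'$ of $x'$ with $y\Z y'$.
\end{itemize}
Let $\preceq$ be the union of all simulations, and let
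$\N=\langle N,R,\preceq,V_N\rangle$, where $V_N(x)$ is the set of atoms
in~$\tau(x)$.
\end{definition}

\begin{lemma}
\label{lem:model}
The relation $\preceq$ is a simulation, and $\N$ is a finite birelational model
with transitive~$R$.
\end{lemma}

\begin{proof}
The identity is a simulation, and simulations are closed under unions and
composition. So $\preceq$ is a simulation and a preorder. For $\preceq$, the
conditions ($\mathsf{S1}$) and ($\mathsf{S2}$) are ($\fc$) and ($\bc$), and the
inclusion of types makes $V_N$ monotone.
\end{proof}

It remains to show that $\preceq$ is large enough to refute the implications and
boxes that are missing from a type. This takes two preparatory lemmas.

\subsection{Lifting and Unfolding}

The first is Simpson's lifting lemma~\cite[Chapter~8]{Simpson}; see
also~\cite{Piazza}.

\begin{lemma}[Lifting]
\label{lem:lifting}
Let $T$ be a finite forest, let $f\colon T\to M$ be an $R$-map, and let $u\in T$
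and $f(u)\le w$. Then there is an $R$-map $g\colon T\to M$ with $g(u)=w$ and
$f(t)\le g(t)$ for all $t\in T$.
\end{lemma}

\begin{proof}
Outside the tree containing $u$, let $g$ agree with $f$. Inside it, put $g(u)=w$
and proceed by induction on the distance from $u$ in the undirected graph of
parents and children. Let $t\neq u$, and let $s$ be its neighbour on the unique
path to $u$, so that $f(s)\le g(s)$. If $t$ is a child of $s$, then ($\fc$)
gives $g(t)\ge f(t)$ with $g(s)\R g(t)$. If $t$ is the parent of $s$, then
($\bc$) gives $g(t)\ge f(t)$ with $g(t)\R g(s)$. Every edge of the tree is
treated in this way, so $g$ is an $R$-map.
\end{proof}

Lifting applies to forests, but $N$ may have cycles. We remove them by
Segerberg's bulldozing~\cite{Segerberg}, which we carry out in both directions.

\begin{lemma}[Unfolding]
\label{lem:unfolding}
There are a countable forest $U$ and a homomorphism $p$ from $U$ onto $N$ such
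that, for every $s\in U$, every successor of $p(s)$ is the image of a successor
of $s$, and every predecessor of $p(s)$ is the image of a predecessor of~$s$.
\end{lemma}

\begin{proof}
Choose pairwise disjoint sets $I_x\subseteq\mathbb Z$, for $x\in N$, such that
$I_x$ is unbounded above and below if $x\R x$, and is a singleton otherwise. Let
$U$ be their union. For $s\in I_x$ put $p(s)=x$ and $\tau(s)=\tau(x)$, and
define
\[
s\R t\quad\text{iff}\quad
p(s)\R p(t),\text{ and if also }p(t)\R p(s)\text{ then }s<t .
\]
This relation is irreflexive. For transitivity, let $r\R s\R t$. Then
$p(r)\R p(t)$. If also $p(t)\R p(r)$, then the three images are related in both
directions, so $r<s<t$. Hence $r\R t$.

To see that $U$ is tree-like, let $s$ and $s'$ be distinct predecessors of one
point. Then $p(s)$ and $p(s')$ are related in at least one direction. If they
are distinct, this holds because $N$ is tree-like, and if they are equal, it
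holds because $I_{p(s)}$ is not a singleton. If they are related in one
direction only, then $s$ and $s'$ are related in that direction. Otherwise the
smaller of $s$ and $s'$ is a predecessor of the larger.

Finally, let $p(s)\R y$. If $y\R p(s)$ fails, then every $t\in I_y$ is a
successor of $s$. If it holds, then $y\R y$, so there is $t\in I_y$ with $s<t$,
and this $t$ is a successor of $s$. The case of predecessors is symmetric.
\end{proof}

\subsection{Witnesses}

\begin{definition}[Witness]
Let $y$ be a point of a structure. It is a \defn{witness} for $A\IMP B\in\Sigma$
iff $A\in\tau(y)$ and $B\notin\tau(y)$. It is a \defn{witness} for
$\BOX A\in\Sigma$ iff it has a successor $z$ with $A\notin\tau(z)$.
\end{definition}

For an implication or box $G\in\Sigma$ and $w\in M$, the forcing clauses say
that $G\notin\tau(w)$ iff some $w'\ge w$ is a witness for $G$. The central step
of the proof transfers this to~$N$.

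\begin{lemma}[Witness Lemma]
\label{lem:witness}
Let $x\in N$, and let $G\in\Sigma\setminus\tau(x)$ be an implication or a box.
Then there is a witness $y\in N$ for $G$ with $x\preceq y$.
\end{lemma}

\begin{proof}
Take $U$ and $p$ from Lemma~\ref{lem:unfolding}, and fix $u\in U$ with $p(u)=x$.
For a set $T$ with $u\in T\subseteq U$, call an $R$-map $h\colon T\to N$
\emph{good} iff $h(u)$ is a witness for $G$ and $\tau(t)\subseteq\tau(h(t))$ for
all $t\in T$.

We first show that every finite such $T$ has a good map. The restriction of $p$
gives $T\to N$. Since $T$ is a finite forest and $N\approx M$, there is a
homomorphism $f\colon T\to M$. As $G\notin\tau(x)=\tau(f(u))$, there is a
witness $w\ge f(u)$ for $G$ in $M$. Lemma~\ref{lem:lifting} gives an $R$-map
$g\colon T\to M$ with $g(u)=w$ and $f(t)\le g(t)$, hence
$\tau(t)\subseteq\tau(g(t))$, for all $t\in T$.

Let $T'$ be the forest $T$ in which each point $t$ has the new type
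$\tau(g(t))$. If $G=\BOX A$, we also pick a successor $v$ of $w$ with
$A\notin\tau(v)$, give $u$ a new child of type $\tau(v)$ in $T'$, and let $g$
send this child to $v$. In both cases $u$ is a witness for $G$ in $T'$, and
$g\colon T'\to M$ is a homomorphism. Using $N\approx M$ again, we obtain a
homomorphism $T'\to N$. Homomorphisms send witnesses to witnesses, so its
restriction to $T$ is good.

Now write $U$ as the union of finite sets $T_0\subseteq T_1\subseteq\cdots$
containing $u$. Each $T_n$ has at least one good map, and only finitely many
because $N$ is finite. A good map on $T_{n+1}$ restricts to a good map on $T_n$.
By K\H{o}nig's lemma there is a sequence of good maps on the $T_n$, each
extending the previous one. Their union is a good map $h\colon U\to N$.

We claim that $Z=\{\langle p(s),h(s)\rangle\mid s\in U\}$ is a simulation.
Indeed, $\tau(p(s))=\tau(s)\subseteq\tau(h(s))$. Every successor of $p(s)$ is
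$p(t)$ for some successor $t$ of $s$, and then $h(s)\R h(t)$ and $p(t)\Z h(t)$.
This is ($\mathsf{S1}$), and ($\mathsf{S2}$) is symmetric. Therefore
$x=p(u)\preceq h(u)$, and we can take $y=h(u)$.
\end{proof}

\section{The Countermodel}
\label{sec:countermodel}

\begin{lemma}[Truth Lemma]
\label{lem:truth}
For all $G\in\Sigma$ and $x\in N$, we have $\N,x\Vdash G$ iff $G\in\tau(x)$.
\end{lemma}

\begin{proof}
Applying $N\approx M$ to trees with one point and with two points gives:
\begin{enumerate}[(i),noitemsep]
\item\label{i:one} the same types occur in $N$ and in $M$;
\item\label{i:two} if $y\R z$ in $N$, then there are $w\R v$ in $M$ with
  $\tau(w)=\tau(y)$ and $\tau(v)=\tau(z)$.
\end{enumerate}
We proceed by induction on $G$.
\begin{itemize}
\item For atoms the claim is the definition of $V_N$. For $\bot$, $\wedge$ and
  $\vee$ it follows from the induction hypothesis, because $\tau(x)$ is the type
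  of a world of $\M$ by~\ref{i:one}.
\item Let $G=\DIA A$. By the induction hypothesis, $\N,x\Vdash G$ iff $x$ has a
  successor whose type contains $A$. If it has one, then $G\in\tau(x)$
  by~\ref{i:two}. The converse is $\DIA$-completeness (Lemma~\ref{lem:N}).
\item Let $G$ be an implication or a box. By the induction hypothesis,
  $\N,x\nVdash G$ iff some $y\succeq x$ is a witness for $G$. If
  $G\notin\tau(x)$, then Lemma~\ref{lem:witness} provides such a $y$.
  Conversely, given such a $y$, we get from~\ref{i:one} or~\ref{i:two} a witness
  $w\in M$ for $G$ with $\tau(w)=\tau(y)$. Then $G\notin\tau(w)$, and
  $\tau(x)\subseteq\tau(y)$ yields $G\notin\tau(x)$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}
\label{cor:countermodel}
If\/ $\M$ is a countermodel for $F$, then so is the finite model\/ $\N$.
\end{corollary}

\begin{proof}
Some type occurring in $M$ omits $F$. This type also occurs in $N$, and
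Lemma~\ref{lem:truth} applies.
\end{proof}

\begin{example}
The formula $F=\neg\BOX(\neg\BOX a\wedge\neg\neg a)$ is used in~\cite{GKMS} to
show how a naive proof search can run forever. An infinite countermodel has as
worlds the pairs $\langle n,i\rangle$ of natural numbers with $i\le n$. The
relation $R$ weakly increases $i$ and keeps $n$, the order $\le$ weakly
increases $n$ and keeps $i$, and $a$ holds iff $i<n$. Just two types occur:
$\tau^+$, which contains $a$, and $\tau^-=\tau^+\setminus\{a\}$. For
$\mathcal B$ we can take the two-point tree with root of type $\tau^-$ and child
of type $\tau^+$, together with the one-point trees of all other types. Then
$Q$ and $N$ both consist of two reflexive points $x\R y$, of types $\tau^+$ and
$\tau^-$ respectively. The greatest simulation contains one pair besides the
identity, namely $y\preceq x$. This is a two-world countermodel for~$F$.
\end{example}

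Decidability now follows by Harrop's argument~\cite{Harrop}.

\begin{algorithm}[Decision procedure]
\label{alg:decide}
Fix an effective enumeration of the derivations in the Hilbert system for
$\IKfour$. Given $F$, do the following for $n=1,2,\ldots$
\begin{enumerate}[(1),noitemsep]
\item If the $n$th derivation proves $F$, return it and stop.
\item Inspect the finitely many birelational models on $\{1,\ldots,n\}$ with
  transitive $R$ whose valuation uses only atoms of $F$. If one of them is a
  countermodel for $F$, return it and stop.
\end{enumerate}
\end{algorithm}

\begin{theorem}
\label{thm:IK4}
Every non-theorem of\/ $\IKfour$ has a finite countermodel with transitive $R$,
and Algorithm~\ref{alg:decide} decides\/ $\IKfour$.
\end{theorem}

\begin{proof}
If $F$ is not a theorem, then Theorem~\ref{thm:completeness} gives a
countermodel $\M$ with transitive $R$. By Lemma~\ref{lem:model} and
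Corollary~\ref{cor:countermodel}, $\N$ is a finite one, and its valuation uses
only atoms of $F$. So the algorithm stops on non-theorems, and it clearly stops
on theorems. Its answer is correct by Theorem~\ref{thm:completeness}.
\end{proof}

\begin{remark}
Step~(1) can use any sound and complete calculus whose proofs can be enumerated.
For instance, the procedure can be made to return proofs in the fully labelled
system of~\cite{MMS}, on which~\cite{GKMS} is based.
\end{remark}

\section{The case of IS4}
\label{sec:IS4}

No step above assumes that $R$ is reflexive or irreflexive on $M$. The forests
are irreflexive, but they serve only as domains of maps. So the same
construction applies to $\ISfour$.

\begin{lemma}
\label{lem:reflexive}
If $R$ is reflexive in\/ $\M$, then it is reflexive in\/ $\N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filtration}, $w\R w$ gives $[w]\R[w]$, so $R$ is reflexive on
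$Q$. By Construction~\ref{con:unravelling}, $x\R x$ gives
$\langle C,x\rangle\R\langle C,x\rangle$.
\end{proof}

\begin{theorem}
\label{thm:IS4}
Every non-theorem of\/ $\ISfour$ has a finite countermodel with reflexive and
transitive $R$, and\/ $\ISfour$ is decidable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:completeness}, a non-theorem has a countermodel $\M$ with
reflexive and transitive $R$. By Lemmas~\ref{lem:model} and~\ref{lem:reflexive}
and Corollary~\ref{cor:countermodel}, $\N$ is a finite countermodel of the same
kind. In Algorithm~\ref{alg:decide}, we use derivations of $\ISfour$ in Step~(1)
and require $R$ to be reflexive as well in Step~(2). Termination and correctness
then follow as in Theorem~\ref{thm:IK4}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

We obtained finite countermodels for $\IKfour$ and $\ISfour$ by treating the two
relations one after the other. The modal relation is made finite by classical
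means, in a way that keeps the finite forests. The intuitionistic order is then
determined by the result. Seriality is preserved too, by
Lemma~\ref{lem:filtration} and~\eqref{eq:back}, so the same proof gives the
finite model property for the logic of serial transitive birelational models.

The argument gives no explicit bound on the size of $\N$, since
Lemma~\ref{lem:wqo} gives none on $\mathcal B$, and our decision procedure is an
exhaustive search, unlike the goal-directed one of~\cite{GKMS}. A bound in terms
of $F$ on the forbidden trees of some countermodel would yield a bound on $\N$,
and with it an upper bound on the complexity of both logics.

\end{document}
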